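\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ul}{\underline}

\title{A Short Proof of the Threshold for Exact Regeneration with Minimum Repair Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A file is spread over $n$ nodes at minimum storage, so that any $k$ nodes suffice to \textit{reconstruct} it. A failed systematic node is to be \textit{regenerated} exactly from one symbol sent by each of $d>k$ helpers. Shah, Rashmi, Kumar and Ramchandran showed that linear codes can do this at the minimum repair bandwidth if and only if $d\geq 2k-3$, and gave an explicit code over a small field for $d\geq 2k-1$.

We give a short, self-contained proof of this theorem. For $d\geq 2k-1$, reconstruction follows from one identity that treats all nodes alike. For $d\geq 2k-3$, the generic existence argument is replaced by an explicit code in which nodes are lines in a plane, and both properties are checked by counting roots of polynomials. This code regenerates every node, systematic or not, from any $d$ others. For $d\leq 2k-4$, a contradiction is obtained from a single linear relation among the vectors that one node passes.
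\end{abstract}

\section{Introduction}
Suppose that a file of $B=k\alpha$ symbols from $\F_q$ is encoded into $n$ nodes holding $\alpha$ symbols apiece, and that a data collector (DC) can recover it from any $k$ of them. Nodes $1,\ldots,k$ are \textit{systematic}: they hold the file uncoded. A failed node is rebuilt from $\beta$ symbols sent by each of $d$ helpers. Any $k-1$ helpers are independent of the failed node, so the others must supply at least $\alpha$ symbols. This gives the cut-set bound \cite{Dim}
\begin{equation}\label{eq:bound}
(d-k+1)\beta\geq\alpha .
\end{equation}

We take $\beta=1$ and ask for equality, so that $d=\alpha+k-1$ and $n\geq\alpha+k$. Ordinary MDS codes settle the case $\alpha=1$. A linear code will be called \textit{optimal} if any $k$ nodes reconstruct the file, and each systematic node can be regenerated exactly from the other $k-1$ systematic nodes and any $\alpha$ non-systematic nodes, each passing one symbol.

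\begin{thm}\label{thm:main}
Let $\alpha\geq2$, $d=\alpha+k-1$ and $n\geq d+1$.
\begin{enumerate}
\item If $k\leq\alpha$ (i.e., $d\geq2k-1$), there is an explicit optimal code whenever $q\geq\alpha+n-k$.
\item If $k\leq\alpha+2$ (i.e., $d\geq2k-3$), there is an explicit optimal code whenever $q\geq3\alpha(n+\alpha+2-k)+2$. In this code every node can be regenerated exactly from any $d$ other nodes, each passing one symbol.
\item If $k\geq\alpha+3$ (i.e., $d\leq2k-4$), there is no optimal code over any field.
\end{enumerate}
\end{thm}

This classification is the main result of Shah et al.\ \cite{SRKR}. Part 2 is stronger here than in \cite{SRKR}, where the code is non-explicit, the field is only said to be large, and only systematic nodes are repaired optimally. Running $\beta$ copies of a code side by side extends parts 1 and 2 to every $\beta$. The further scheme in \cite{SRKR} for arbitrary $(k,\alpha)$, which need not meet (\ref{eq:bound}), is a separate result and is not treated.

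The code of part 1 is the MISER code of \cite{SRKR,SRKRj}. It rests on interference alignment, brought to storage by Wu and Dimakis \cite{WuDim}; see also Suh and Ramchandran \cite{Suh}. Its description by a matrix and its transpose is due to Rashmi, Shah and Kumar \cite{PM}, as is the device of combining two nodes at a time during reconstruction. Our proof of part 1 simply puts these two ideas together.

The main simplification is in part 2. The product-matrix code \cite{PM} covers $d\geq2k-2$, and its multilinear extensions \cite{DW,Wang} go further by taking $\beta>1$. At $d=2k-3$, the only general proof for $\beta=1$ that we know is that of \cite{SRKR}. It solves the alignment equations by elimination, and then shows by separate substitutions that three families of rational functions are non-zero. Repair of all nodes is known for $[n,k,d]=[6,4,5]$ \cite{Wu26}. Our code needs no elimination and no generic choice, and appears to be new. Its reconstruction proof is modelled on the polynomial form of the product-matrix code in \cite{DW}.

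Part 3 is proved in \cite{SRKR,SRKRj} by building a normal form for the code. The shortest earlier proof we know is that of Huang, Parampalli and Xian \cite{HPX}. They pass to a code whose repair vectors do not depend on the helper, using a reduction from \cite{TWB}, and then count linearly independent matrices in the manner of \cite{GTC}. That count is itself short. Our proof needs neither the normal form nor the reduction, and works on the code as given. Its two steps are coordinate-free versions of steps in \cite{SRKR}. The second is the classical rigidity of a projective frame, used for $\alpha=2$ in \cite{ZLH}.

Section \ref{sec:view} fixes notation. Sections \ref{sec:small}, \ref{sec:lines} and \ref{sec:non} prove parts 1, 2 and 3 respectively, and can be read independently of each other.

\section{Matrix Viewpoint for Linear Codes}\label{sec:view}
Systematic node $j$ holds a column vector $\ul z_j\in\F_q^\alpha$. A non-systematic node $m$ holds $\sum_{j=1}^kG^{(m)}_j\ul z_j$, where the $G^{(m)}_j$ are $\alpha\times\alpha$ matrices. A helper passes a linear combination of its symbols, and decoding is linear.

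Two facts of linear algebra will be used freely. First, a quantity can be computed from some downloaded symbols as soon as it vanishes for every file on which they all vanish. Second, a code with the reconstruction property becomes systematic when the contents of nodes $1,\ldots,k$ are taken as the file.

We also use the usual shortening of a code, as in \cite{SRKR,PM}.

\begin{lem}\label{lem:short}
An optimal code with parameters $(n+s,k+s,\alpha)$ yields one with parameters $(n,k,\alpha)$ over the same field. If the first regenerates every node from any $d+s$ others, the second does so from any $d$ others.
\end{lem}
\begin{IEEEproof}
Set $s$ systematic nodes to zero and discard them. A DC or a replacement node adds these $s$ nodes to the ones it contacts, knowing that they would send only zeros.
\end{IEEEproof}

\section{Explicit Code over a Small Field for $k\leq\alpha$}\label{sec:small}
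Shortening leaves $n-k$ unchanged, so by Lemma \ref{lem:short} it is enough to treat $k=\alpha$. Write the file as an $\alpha\times\alpha$ matrix $Z=(z_{ij})$ whose $j$th row is held by systematic node $j$.

\subsection{Example}
Let $k=\alpha=2$, $n=4$ and $q=5$. Nodes 3 and 4 store the products of $[1\;1]$ and $[1\;2]$ with
\[
Z+2Z^t=\begin{bmatrix}3z_{11}&z_{12}+2z_{21}\\ z_{21}+2z_{12}&3z_{22}\end{bmatrix}.
\]
If node 1 fails, the first symbols of nodes 3 and 4 give the first column of this matrix. Node 2 passes $z_{21}$, and $z_{11}$ and $z_{12}$ can then be read off.

\subsection{General Construction}
Since $q\geq\alpha+n-k$, we can pick distinct elements $\xi_{k+1},\ldots,\xi_n,\eta_1,\ldots,\eta_\alpha$ of $\F_q$. Every square submatrix of the Cauchy matrix $\Psi=\big(1/(\xi_m-\eta_j)\big)$ is invertible. Hence any $\alpha$ of the rows $\ul u_1,\ldots,\ul u_n$ of $\left[\begin{smallmatrix}I_\alpha\\ \Psi\end{smallmatrix}\right]$ are linearly independent.

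As $q\geq2\alpha\geq4$, there is an $\epsilon\in\F_q\setminus\{0,1,-1\}$. Put $\theta_a=0$ for $a\leq k$ and $\theta_a=\epsilon$ for $a>k$. Node $a$ stores
\begin{equation}\label{eq:miser}
\ul u_a(Z+\theta_aZ^t).
\end{equation}

\subsubsection{Regeneration}
When systematic node $l$ fails, each helper passes its $l$th symbol. The $\alpha$ non-systematic helpers determine column $l$ of $Z+\epsilon Z^t$, whose entries are $z_{jl}+\epsilon z_{lj}$. The entry with $j=l$ gives $z_{ll}$, because $\epsilon\neq-1$. For $j\neq l$, node $j$ passes $z_{jl}$, and we get $z_{lj}$ because $\epsilon\neq0$.

\subsubsection{Reconstruction}
Let $a,b$ be any of the nodes contacted by the DC, possibly equal. Multiplying (\ref{eq:miser}) by $\ul u_b^t$, the DC obtains $r_{ab}=\ul u_aZ\ul u_b^t+\theta_a\ul u_bZ\ul u_a^t$. Now
\[
r_{ab}-\theta_ar_{ba}=(1-\theta_a\theta_b)\,\ul u_aZ\ul u_b^t ,
\]
and $\theta_a\theta_b\in\{0,\epsilon^2\}$ is not $1$. So the DC knows $UZU^t$, where the rows of $U$ are the $\alpha$ vectors $\ul u_a$. As $U$ is invertible, it knows $Z$. This proves part 1 of Theorem \ref{thm:main}.

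\textit{Remark:} The non-systematic nodes in \cite{SRKR} differ from (\ref{eq:miser}) only in having a factor $\epsilon$ in place of $1+\epsilon$ on each $z_{ii}$. Rescaling these source symbols identifies the two codes, so the argument also proves the full-rank theorem of \cite[Theorem 1]{SRKR}.

\section{Explicit Code for $k\leq\alpha+2$}\label{sec:lines}
By Lemma \ref{lem:short} with $s=\alpha+2-k$, it is enough to treat $k=\alpha+2$, $d=2\alpha+1$ and $q\geq3\alpha n+2$.

\subsection{Approach}
The file will be a polynomial vector field on the plane, and each node will be a line. A node keeps the component of the field across its line. Two nodes therefore know the whole vector at the point where their lines meet.

The normal form (\ref{eq:field}) below is classical in the study of plane vector fields, and the choice of lines comes from the group law on a nodal cubic. Neither theory is needed in the proofs.

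\subsection{Structure of the Code}
Let $\gamma$ be a primitive element of $\F_q$, and put $t_a=\gamma^a$ for $a=1,\ldots,n$. These elements are distinct. Since $3\alpha n<q-1$,
\begin{equation}\label{eq:prod}
t_{a_1}t_{a_2}\cdots t_{a_r}\neq1\qquad(1\leq r\leq3\alpha)
\end{equation}
for all indices $a_1,\ldots,a_r$, distinct or not.

Assign to node $a$ the line $L_a$ given by $y=t_ax+c_a$, where $c_a=t_a^{-1}-t_a^2$. For $a\neq b$, the lines $L_a$ and $L_b$ meet at the point with first coordinate
\[
x_{ab}=t_a+t_b+(t_at_b)^{-1}.
\]
No three lines are concurrent, since for distinct $a,b,e$,
\[
x_{ab}-x_{ae}=(t_b-t_e)\big(1-(t_at_bt_e)^{-1}\big)\neq0 .
\]

The file is a pair of polynomials in $\F_q[x,y]$ of the form
\begin{equation}\label{eq:field}
P=P_0+xR,\qquad Q=Q_0+yR,
\end{equation}
where $P_0$ and $Q_0$ have total degree less than $\alpha$, and $R$ is homogeneous of degree $\alpha-1$. Such pairs form a space of dimension $2\binom{\alpha+1}{2}+\alpha=k\alpha$. Node $a$ stores the polynomial
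\[
g_a(x)=(Q-t_aP)(x,\,t_ax+c_a).
\]
On $L_a$ we have $Q-t_aP=Q_0-t_aP_0+c_aR$. Thus $\deg g_a<\alpha$, and the node holds $\alpha$ symbols.

\subsubsection{Regeneration}
Let any node $b$ fail, and let $\mathbb D$ be any set of $2\alpha+1$ other nodes. Helper $a\in\mathbb D$ passes $g_a(x_{ab})$. We assume that all these symbols vanish, and show that $g_b=0$.

Let $p(x)=P(x,t_bx+c_b)$. This has degree at most $\alpha$; let $\rho$ be its coefficient of $x^\alpha$. Evaluating at the common point of $L_a$ and $L_b$ gives
\[
g_a(x_{ab})=g_b(x_{ab})-(t_a-t_b)\,p(x_{ab}).
\]
Put $\phi(T)=T+t_b+(t_bT)^{-1}$, so that $x_{ab}=\phi(t_a)$. Then
\[
h(T)=T^\alpha\big[g_b(\phi(T))-(T-t_b)\,p(\phi(T))\big]
\]
is a polynomial of degree at most $2\alpha+1$ that vanishes at $t_a$ for each $a\in\mathbb D$. Its coefficient of $T^{2\alpha+1}$ is $-\rho$, so
\[
h(T)=-\rho\prod_{a\in\mathbb D}(T-t_a).
\]
Comparing constant terms in the last two displays gives $\rho\,t_b^{1-\alpha}=\rho\prod_{a\in\mathbb D}t_a$. But $t_b^{\alpha-1}\prod_{a\in\mathbb D}t_a$ has $3\alpha$ factors, so it is not $1$ by (\ref{eq:prod}). Hence $\rho=0$ and $h=0$, that is,
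\[
g_b(\phi(T))=(T-t_b)\,p(\phi(T)).
\]
The substitution $T\mapsto(t_bT)^{-1}$ preserves $\phi(T)$ and changes $T-t_b$. So $p(\phi(T))=0$, and therefore $g_b(\phi(T))=0$. Since $\phi$ is not constant, $g_b=0$.

\subsubsection{Reconstruction}
Suppose that $g_a=0$ for $\alpha+2$ nodes $a$. Where two of their lines meet, $Q-t_aP=Q-t_bP=0$, and so $P=Q=0$ at that point. Each of the lines contains $\alpha+1$ such points, while $P$ and $Q$ have degree at most $\alpha$. Hence $P$ and $Q$ restrict to the zero polynomial on each line. They are then divisible by $\alpha+2$ distinct linear factors $y-t_ax-c_a$, which forces $P=Q=0$.

Putting the code in systematic form, as in Section \ref{sec:view}, completes the proof of part 2 of Theorem \ref{thm:main}.

\section{Non-Existence for $k\geq\alpha+3$}\label{sec:non}
Consider an optimal code, and fix a set $\mathbb M$ of $\alpha$ non-systematic nodes. Each $G^{(m)}_j$ is invertible, since a DC must recover $\ul z_j$ from node $m$ and the systematic nodes other than $j$.

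For each $l\leq k$, regenerate node $l$ from $\mathbb M$ and the other systematic nodes. Let $\ul x^{(m,l)}$ and $\ul w^{(j,l)}$ be the row vectors of coefficients that node $m\in\mathbb M$ and systematic node $j\neq l$ apply to their contents. Write $\ul v\sim\ul v'$ when two non-zero vectors are scalar multiples of each other. We first reprove the alignment conditions of \cite{SRKR}.

\begin{lem}\label{lem:align}
For each systematic node $l$:
\begin{enumerate}
\item[(a)] the vectors $\ul x^{(m,l)}G^{(m)}_l$, $m\in\mathbb M$, form a basis of $\F_q^\alpha$;
\item[(b)] $\ul x^{(m,l)}G^{(m)}_j\sim\ul w^{(j,l)}$ for all $m\in\mathbb M$ and $j\neq l$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Let $V_j$ be the $\alpha\times\alpha$ matrix with rows $\ul x^{(m,l)}G^{(m)}_j$, $m\in\mathbb M$. Regeneration is an identity
\[
\ul z_l=Y\sum_{j=1}^kV_j\ul z_j+\sum_{j\neq l}\ul y_j\,\ul w^{(j,l)}\ul z_j
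\]
for some square matrix $Y$ and columns $\ul y_j$. The coefficient of $\ul z_l$ gives $YV_l=I_\alpha$, which proves (a). For $j\neq l$, the coefficient of $\ul z_j$ gives $V_j=-V_l\,\ul y_j\,\ul w^{(j,l)}$, so each row of $V_j$ is a multiple of $\ul w^{(j,l)}$. These rows are non-zero, because $\ul x^{(m,l)}\neq0$ by (a) and $G^{(m)}_j$ is invertible.
\end{IEEEproof}

\begin{IEEEproof}[Proof of part 3 of Theorem \ref{thm:main}]
Suppose that $k\geq\alpha+3$. Then $\ul w^{(1,3)},\ldots,\ul w^{(1,k)}$ are linearly dependent. Choose a relation
\begin{equation}\label{eq:rel}
\sum_{i\in S}\mu_i\,\ul w^{(1,i)}=0,\qquad\text{all }\mu_i\neq0,
\end{equation}
with $S\subseteq\{3,\ldots,k\}$ non-empty and minimal, and fix $l\in S$. By minimality, the vectors in (\ref{eq:rel}) span a space of dimension $|S|-1$.

First multiply (\ref{eq:rel}) on the right by $(G^{(m)}_1)^{-1}G^{(m)}_l$, where $m\in\mathbb M$. By (b), the result expresses $\ul x^{(m,l)}G^{(m)}_l$ as a combination of the vectors $\ul w^{(l,i)}$, $i\in S\setminus\{l\}$. These do not depend on $m$, so (a) gives $|S|-1\geq\alpha$. Thus the vectors in (\ref{eq:rel}) span $\F_q^\alpha$.

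Next take distinct $m,m'\in\mathbb M$, and let
\[
A=(G^{(m)}_1)^{-1}\,G^{(m)}_2\,(G^{(m')}_2)^{-1}\,G^{(m')}_1 .
\]
For $i\in S$, condition (b) shows that the four factors act, up to non-zero scalars, as
\[
\ul w^{(1,i)}\mapsto\ul x^{(m,i)}\mapsto\ul w^{(2,i)}\mapsto\ul x^{(m',i)}\mapsto\ul w^{(1,i)} .
\]
So $\ul w^{(1,i)}A=\lambda_i\ul w^{(1,i)}$ for some scalars $\lambda_i$. Multiplying (\ref{eq:rel}) by $A-\lambda_lI_\alpha$ gives a relation that omits $l$, and minimality forces $\lambda_i=\lambda_l$ for all $i\in S$. Hence $A=\lambda_lI_\alpha$.

On the other hand, $\ul x^{(m,1)}G^{(m)}_2\sim\ul w^{(2,1)}\sim\ul x^{(m',1)}G^{(m')}_2$ by (b), and so
\[
\ul x^{(m,1)}G^{(m)}_1A\;\sim\;\ul x^{(m',1)}G^{(m')}_1 .
\]
As $A$ is scalar, two members of the basis in (a) for node 1 are proportional. This is a contradiction.
\end{IEEEproof}

\textit{Remark:} Only one helper set per systematic node was used. In particular, codes that allow any $d$ helpers are ruled out as well.

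\end{document}
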